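\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\left\langle#1\right\rangle_\Delta}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Schur Functions and the Lukic Conjecture]{Schur Functions and the Correct Form of the Lukic Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

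\begin{abstract}
We prove a higher order Szeg\H{o} theorem on the unit circle for any finite set of singular points of any orders. The necessary and sufficient condition is the one conjectured by Lukic, with shifted Verblunsky coefficients replaced by Taylor coefficients of the Schur iterates. We then list all points and orders for which the original conjecture is true. The list includes every case with orders at most two, and so the case of one simple and one double point. Finally, we show that Lukic's conditions, recently found not to be sufficient in general, are not necessary either.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A gem, in Simon's terminology, is an equivalence between a property of a spectral measure and a property of its recursion coefficients. Our subject is the family of gems for orthogonal polynomials on the unit circle that begins with Szeg\H{o}'s theorem.

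Let $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ be a probability measure on $\partial\bbD$ with infinite support and singular part $\mu_s$. Its monic orthogonal polynomials obey $\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*$, where the $\alpha_n\in\bbD$ are the Verblunsky coefficients; see \cite{OPUC}. By Szeg\H{o}'s theorem, $\log w$ is integrable exactly when $\alpha\in\ell^2$. Now fix distinct $\theta_1,\dots,\theta_k\in[0,2\pi)$ and positive integers $m_1,\dots,m_k$. The higher order problem is to describe the sequences $\alpha$ for which
\begin{equation}\label{ent}
\int\prod_{j=1}^k(1-\cos(\theta-\theta_j))^{m_j}\log w(\theta)\,\frac{d\theta}{2\pi}>-\infty .
\end{equation}
Put $\lambda_j=e^{-i\theta_j}$, $d=\sum_j m_j$, $M=\max_j m_j$, $(S\alpha)_n=\alpha_{n+1}$ and
\[
p(x)=\prod_{j=1}^k(x-\lambda_j)^{m_j},\qquad p_j(x)=\frac{p(x)}{(x-\lambda_j)^{m_j}},
\]
and consider the conditions
\begin{align}
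&p(S)\alpha\in\ell^2,\tag{L1}\\
&p_j(S)\alpha\in\ell^{2m_j+2}\quad\text{whenever }m_j<M,\tag{L2}\\
&\alpha\in\ell^{2M+2}.\tag{L3}
\end{align}

Simon \cite[Section 2.8]{OPUC} conjectured that \eqref{ent} is equivalent to (L1) and (L3), and proved this for $d=1$. Simon--Zlato\v{s} \cite{SZ} handled $d=2$, and Golinskii--Zlato\v{s} \cite{GZ} handled all weights under the assumption $\alpha\in\ell^4$. Lukic \cite{L1} disproved the conjecture for $(m_1,m_2)=(2,1)$. He proposed instead that \eqref{ent} holds if and only if $\alpha=\sum_j\beta^{(j)}$ with $\beta^{(j)}\in\ell^{2m_j+2}$ and $(S-\lambda_j)^{m_j}\beta^{(j)}\in\ell^2$. This is equivalent to (L1--3) by \cite[Theorem 2.4]{BSZ}. (Our sign in $\lambda_j$ is that of \cite{L1,Y2}.)

Sum rules for general weights were found by Denisov--Kupin \cite{DK}, following Nazarov et al.\ \cite{NPVY}, and by Breuer--Simon--Zeitouni \cite{BSZ}. Their coefficient sides are hard to turn into $\ell^q$ conditions. The main application in \cite{BSZ} is that (L1--3) imply \eqref{ent} when $(m_1,m_2)=(2,1)$, $(\theta_1,\theta_2)=(0,\pi)$ and $\alpha$ is real. Other results under a priori hypotheses are in \cite{Du,L2}. For $k=1$ and any order, Yan \cite{Y1} proved that (L1--3) are sufficient, and their necessity is the subject of a preprint of Piao \cite{P2}. A proof of the full conjecture was announced in \cite{P1}, but Yan \cite{Y2} has since shown that sufficiency fails for $(m_1,m_2)=(3,3)$, $(\theta_1,\theta_2)=(0,\pi/2)$. He points out that a correct theorem has to account for resonances between different singular points.

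This leaves two questions: what is the right condition, and when is Lukic's condition right? We answer both. The right condition is (L1--3) with $\alpha_{n+l}$ replaced by the $l$th Taylor coefficient of the $n$th Schur iterate of $\mu$. This one substitution accounts for all resonances.

Section \ref{s2} states the results. In Section \ref{s3}, we prove a sum rule whose terms are nonnegative, and in Section \ref{s4} we estimate these terms by attaching to each $n$ a length scale near each singular point. Sections \ref{s5} and \ref{s6} prove the two halves of the gem. Section \ref{s7} proves the Lukic conjecture in all cases where it is true, and Section \ref{s8} disproves it in the others.

\section{The Nonlinear Lukic Condition}\label{s2}

The Schur function $f=f_0$ of $\mu$ and its iterates are given by
\begin{equation}\label{schur}
\frac{1+zf(z)}{1-zf(z)}=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta),\qquad
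f_n=\frac{\alpha_n+zf_{n+1}}{1+\bar\alpha_nzf_{n+1}} ,
\end{equation}
where the parameters are the Verblunsky coefficients by Geronimus' theorem \cite{OPUC}. Write $f_n(z)=\sum_lc_l(n)z^l$. With $\rho_n=(1-|\alpha_n|^2)^{1/2}$,
\[
c_0(n)=\alpha_n,\qquad c_1(n)=\rho_n^2\alpha_{n+1},\qquad c_2(n)=\rho_n^2(\rho_{n+1}^2\alpha_{n+2}-\bar\alpha_n\alpha_{n+1}^2).
\]
In general, $c_l(n)-\alpha_{n+l}$ is a polynomial in $\alpha_n,\dots,\alpha_{n+l}$ and their conjugates with no terms of degree less than three. For a polynomial $q(x)=\sum_lq_lx^l$, define the sequence $q[\alpha]$ by
\begin{equation}
q[\alpha]_n=\sum_lq_lc_l(n).
\end{equation}
Its linear part is $q(S)\alpha$. Our conditions are
\begin{align}
&p[\alpha]\in\ell^2,\tag{N1}\\
&p_j[\alpha]\in\ell^{2m_j+2}\quad\text{whenever }m_j<M,\tag{N2}\\
&\alpha\in\ell^{2M+2}.\tag{N3}
\end{align}

\begin{theorem}[General Gem]\label{TA}
For all $k$, $\theta_j$, $m_j$ and $\mu$, \eqref{ent} is equivalent to \textup{(N1--3)}.
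\end{theorem}

\begin{remarks}
1. When $m_j=M$, the inclusions in (L2) and (N2) follow from (N3).

2. If $\alpha\in\ell^6$, then $q[\alpha]-q(S)\alpha\in\ell^2$ for every $q$. So, for every weight, the Lukic conjecture holds within the class $\alpha\in\ell^6$.
\end{remarks}

Let $\Lambda=\{\lambda_1,\dots,\lambda_k\}$, and call $m(\lambda_j)=m_j$ the order of $\lambda_j$. We say that the weight in \eqref{ent} is \emph{admissible} if at least one of the following holds.
\begin{enumerate}
\item[(a)] $M\le2$.
\item[(b)] $M=3$, and $ab/c\in\Lambda$ whenever $a,b,c\in\Lambda$ (not necessarily distinct) have orders at least $2$, not all equal to $2$, and $a\ne-b$.
\item[(c)] $\Lambda$ is a rotation of the set of $k$th roots of unity, the orders of antipodal points differ by at most $2$, and the orders of any other two points differ by at most $1$.
\item[(d)] $\Lambda$ consists of two antipodal points, with orders $(4,1)$, $(5,1)$ or $(5,2)$.
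\end{enumerate}

\begin{theorem}\label{TB}
If the weight is admissible, then \eqref{ent} is equivalent to \textup{(L1--3)}. If it is not, there is a measure which obeys \textup{(L1--3)} but not \eqref{ent}.
\end{theorem}

\begin{remarks}
1. Case (a) contains \cite[Theorem 9.1]{BSZ}, together with its converse, for complex $\alpha$ and arbitrary angles. Case (c) contains $k=1$; our proof does not use \cite{P2} or \cite{Y1}.

2. Let $k=2$ and $m_1\ge m_2$. If the points are not antipodal, the conjecture is true exactly for $(1,1)$, $(2,1)$, $(2,2)$ and $(3,1)$. If they are antipodal, it is true exactly when $m_1-m_2\le2$ or (d) holds.
\end{remarks}

\begin{theorem}\label{TC}
Suppose that $a,b,c\in\Lambda$ have orders at least $2$, not all equal to $2$, that $a\neq-b$ and that $ab/c\notin\Lambda$. Then there is a measure which obeys \eqref{ent} but not \textup{(L1)}.
\end{theorem}

\begin{remark}
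Thus the necessity halves of the conjectures of Simon and of Lukic are both false, for example for two non-antipodal points of orders $(3,2)$. Theorem \ref{TC} covers every inadmissible weight with $M=3$. For the inadmissible weights with $M\ge4$ that it does not cover, we do not decide whether the necessity half alone survives.
\end{remark}

\section{A Positive Sum Rule}\label{s3}

Let $P(z)=\prod_j(1-\lambda_jz)^{m_j}$. Its zeros are $z_j=e^{i\theta_j}$, and $2^{-d}|P|^2$ is the weight in \eqref{ent}. In this section and the next we also allow $P=1$, $d=0$. Unmarked integrals and norms refer to $L^2(\partial\bbD,\frac{d\theta}{2\pi})$. We write $[z^l]h$ for a Taylor coefficient of $h$ at $0$, and $[h]_{<N}$ for the sum of the terms of degree less than $N$. For a Schur function $h$, that is, an analytic map $\bbD\to\overline\bbD$, set
\[
\calJ(h)=-\int|P|^2\log(1-|h|^2)\in[0,\infty].
\]
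Since $w=(1-|f|^2)/|1-zf|^2$ a.e.\ and $\log|1-zf|$ is integrable, \eqref{ent} says that $\calJ(f)<\infty$.

For $N\ge d$, an \emph{$N$-pair} is a pair of polynomials $(A,B)$ such that $\deg B<N$, $A$ has no zeros in $\bbD$, $A(0)>0$, and
\[
|A|^2=|P|^2+|B|^2\quad\text{on }\partial\bbD .
\]
By the Fej\'er--Riesz theorem, each $B$ determines exactly one $A$, and $\deg A\le\max(d,N-1)$. As $A$ is outer, $|A|\ge\max(|P|,|B|)$ in $\bbD$. In particular $A(0)\ge1$, so uniqueness and Hurwitz's theorem show that $A$ depends continuously on $B$. The quotient $g=B/A$ is a Schur function, and $\calJ(g)=\int|P|^2\log|A/P|^2<\infty$. Let $\Psi(x)=x-1-\log x\ge0$.

\begin{proposition}\label{pair}
For each $n$ and $N\ge d$, there is a unique $N$-pair with $g=B/A=f_n+O(z^N)$. Every Schur function $h=f_n+O(z^N)$ obeys
\begin{equation}\label{breg}
\calJ(h)-\calJ(g)=\norm{Ah-B}^2+\int|P|^2\,\Psi\Big(\frac{1-|h|^2}{1-|g|^2}\Big).
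\end{equation}
\end{proposition}

\begin{remark}
These are the maximum entropy interpolants of Byrnes, Georgiou, Lindquist and Megretski \cite{BGL,BGLM}. We give a proof because our weight has zeros on the circle.
\end{remark}

\begin{proof}
On polynomials of degree less than $N$, the map $Q\mapsto[Qf_n]_{<N}$ has norm $\kappa<1$. Otherwise $Qf_n$ would be a polynomial with the same norm as some $Q\ne0$, and $f_n$ would be a finite Blaschke product. Hence the continuous map $B\mapsto[Af_n]_{<N}$ obeys $\norm{[Af_n]_{<N}}^2\le\kappa^2(\norm P^2+\norm B^2)$ and preserves a large closed ball. Brouwer's theorem gives a fixed point, which is the required pair.

Let $x$ be the argument of $\Psi$ in \eqref{breg}. The left side of \eqref{breg} is $-\int|P|^2\log x$, and $|P|^2(1-x)=|Ah|^2-|B|^2$. Since $Ah-B=O(z^N)$ is orthogonal to $B$, \eqref{breg} follows. It shows that $g$ is the unique minimizer of $\calJ$ among these $h$, and $g$ determines $|A|$ on $\partial\bbD$. This gives uniqueness.
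\end{proof}

Denote these objects by $A_{n,N},B_{n,N},g_{n,N}$, and omit $N$ when $N=d$. Put
\[
J_{n,N}=\calJ(g_{n,N}),\qquad G_n=J_{n,d+1}-J_{n,d}.
\]
By \eqref{breg}, $G_n\ge0$. It depends only on $\alpha_n,\dots,\alpha_{n+d}$ and vanishes when they do.

\begin{theorem}[Positive Sum Rule]\label{sumrule}
We have $\calJ(f)=J_{0,d}+\sum_{n\ge0}G_n$. Moreover, for all $n$ and $L\ge0$,
\begin{equation}\label{window}
\norm{A_ng_{n,d+L}-B_n}^2+\int|P|^2\,\Psi\big(|A_n/A_{n,d+L}|^2\big)=\sum_{i=n}^{n+L-1}G_i .
\end{equation}
\end{theorem}

\begin{remark}
That a sum rule can be made termwise nonnegative by adding a telescoping term is an idea of \cite[Lemma 3.1]{NPVY}, also used in \cite{BSZ,DK}. What we need is the specific form \eqref{window}.
\end{remark}

\begin{proof}
We have
\begin{equation}\label{rec}
\rho_nA_{n,N+1}=A_{n+1,N}+\bar\alpha_nzB_{n+1,N},\qquad
\rho_nB_{n,N+1}=\alpha_nA_{n+1,N}+zB_{n+1,N},
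\end{equation}
because the right sides, divided by $\rho_n$, form an $(N+1)$-pair whose quotient is $f_n+O(z^{N+1})$ by \eqref{schur}. Therefore
\[
J_{n,N+1}-J_{n+1,N}=\int|P|^2\log\big(\rho_n^{-2}|1+\bar\alpha_nzg_{n+1,N}|^2\big).
\]
As $|P|^2$ is a trigonometric polynomial of degree $d$, this involves only the first $d$ coefficients of $g_{n+1,N}$, so it is independent of $N\ge d$. By induction, $J_{n,d+l+1}-J_{n,d+l}=G_{n+l}$. Summing over $l$ and using \eqref{breg} gives \eqref{window}.

It remains to show that $J_{0,N}\to\calJ(f)$. By \eqref{breg}, $J_{0,N}\le\calJ(f)$. Also $g_{0,N}\to f$ weakly in $H^2$. The functional $\calJ$ is convex and, by Fatou's lemma, norm lower semicontinuous. So it is weakly lower semicontinuous, and $\liminf J_{0,N}\ge\calJ(f)$.
\end{proof}

\begin{corollary}
For $\zeta\in\bbD$,
\begin{equation}\label{point}
|g_{n,d+L}(\zeta)-g_n(\zeta)|^2\le\frac{1}{(1-|\zeta|)|P(\zeta)|^2}\sum_{i=n}^{n+L-1}G_i .
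\end{equation}
In addition,
\begin{equation}\label{twoside}
\big|[z^d](f_n-g_n)\big|^2\le G_n\le\big|[z^d]B_{n,d+1}\big|^2 .
\end{equation}
\end{corollary}

\begin{proof}
The bound \eqref{point} follows from \eqref{window}, the pointwise bound in $H^2$ and $|A_n|\ge|P|$. The lower bound in \eqref{twoside} follows from \eqref{window} with $L=1$ and $A_n(0)\ge1$. For the upper bound, let $(A,B)$ be the $(d+1)$-pair. Then
\[
G_n=\int|P|^2\log|A/A_n|^2\le\int|P|^2\big(|A/A_n|^2-1\big)=\norm B^2-\norm{Ag_n}^2,
\]
and $Ag_n=B+O(z^d)$.
\end{proof}

\section{Local Scales}\label{s4}

From here until the proof of Theorem \ref{TA} at the end of Section \ref{s6}, $\alpha$ is a finitely supported sequence on $\bbZ$ with $\sup|\alpha_n|\le\eps$, where $\eps$ is small. The function $f_n$ has Schur parameters $\alpha_n,\alpha_{n+1},\dots$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $P$, and $o(1)$ tends to $0$ with $\eps$, uniformly in $\alpha$ and $n$. Fix $t_0\in(0,1/4]$ so that the discs $|z-z_j|\le2t_0$ are disjoint.

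Let $(A,B)$ be the $N$-pair of $f_n$, where $N=d$ or $d+1$. Since $c_l(n)=O(\eps)$ for $l\le d$ and $B=[Af_n]_{<N}$, we have $\norm B\lesssim\eps(\norm P+\norm B)$. Thus $B=O(\eps)$ and $A=P+o(1)$ coefficientwise. Define
\[
r_j(B)=\max_{0\le l<m_j}|B^{(l)}(z_j)|^{1/(m_j-l)}=o(1).
\]

\begin{proposition}\label{zeros}
Write $r_j=r_j(B)$. There is a constant $K\ge1$ such that $A$ has exactly $m_j$ zeros in $|z-z_j|\le Kr_j$ for each $j$, and no others. If $|z-z_j|=t\le t_0$, then $|A(z)|\lesssim(t+r_j)^{m_j}$. If also $t>2Kr_j$, then $|B(z)/A(z)|\lesssim1$.
\end{proposition}

\begin{proof}
With $Q^*(z)=z^d\overline{Q(1/\bar z)}$, we have $AA^*=PP^*+BB^*$. If $|z-z_j|=t$ and $r_j<t\le t_0$, Taylor's formula gives
\[
|B(z)|+|B^*(z)|\lesssim t^{m_j}(r_j/t+\eps),\qquad |P(z)P^*(z)|\gtrsim t^{2m_j}.
\]
By Rouch\'e's theorem, for a suitable $K$, $AA^*$ has $2m_j$ zeros in $|z-z_j|\le Kr_j$. These account for all its zeros. Since $A=P+o(1)$, exactly $m_j$ of them belong to $A$. The bounds follow by factoring $A$.
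\end{proof}

Our basic quantities are
\[
r_j(n)=r_j(B_n),\qquad H_n=\sum_jr_j(n)^{m_j+1}.
\]
The next result says that $r_j(n)$ is the distance from $z_j$ at which $g_n$ ceases to be small. Let $\Delta_j(t)$ be the disc $|\zeta-(1-2t)z_j|\le t$. On it, $t\le1-|\zeta|\le|\zeta-z_j|\le3t$. We write $\av{\cdot}$ for the area average over a disc $\Delta$.

\begin{proposition}\label{disc}
Let $r=r_j(n)$, $m=m_j$, $0<t\le t_0/3$, $r\le2t$ and $\Delta=\Delta_j(t)$. For every $\zeta\in\Delta$,
\begin{align}
(r/t)^{2m}&\lesssim\av{|g_n|^2},\label{d1}\\
(r/t)^m&\lesssim\sup_\Delta|g_n-g_n(\zeta)|+\eps,\label{d2}\\
\log|A_n(\zeta)/P(\zeta)|&\lesssim r/t+o(1).\label{d3}
\end{align}
\end{proposition}

\begin{proof}
By scaling and equivalence of norms, $t^{2l}|Q^{(l)}(z_j)|^2\lesssim\av{|Q|^2}$ for all $l$ and all polynomials $Q$ of degree at most $d$. Also $|A_n|\lesssim t^m$ on $\Delta$. Taking $Q=B_n$, and $l$ attaining the maximum that defines $r$, gives \eqref{d1}. Next take $Q=B_n-g_n(\zeta)A_n$ and $l=m$. Since $|A_n^{(m)}(z_j)|\gtrsim1$, we get $|g_n(\zeta)|\lesssim\sup_\Delta|g_n-g_n(\zeta)|+\eps$. With \eqref{d1}, this gives \eqref{d2}. Finally, Proposition \ref{zeros} gives
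\[
|A_n(\zeta)/P(\zeta)|\le A_n(0)\prod_i\big(1+Kr_i(n)/|\zeta-z_i|\big)^{m_i},
\]
which implies \eqref{d3}.
\end{proof}

\begin{proposition}\label{residue}
Let $q$ be a fixed polynomial, vanishing to order $e_j\ge0$ at $\lambda_j$. Then
\[
\Big|\sum_lq_l[z^l]g_n\Big|\le C_q\sum_jr_j(n)^{e_j+1}.
\]
If $\deg q<d$, the left side is $|q[\alpha]_n|$.
\end{proposition}

\begin{proof}
The sum on the left is $\frac1{2\pi i}\oint_{|z|=1/2}q(1/z)g_n(z)\frac{dz}z$. The integrand is $O(z^{-2})$ at infinity, because $\deg B_n<d=\deg A_n$. Move the contour to the circles $|z-z_j|=t_j$ with $t_j>2Kr_j(n)$. By Proposition \ref{zeros}, the $j$th circle contributes at most $C_qt_j^{e_j+1}$. Let $t_j$ decrease to $2Kr_j(n)$.
\end{proof}

Put $p_{j,l}(x)=(x-\lambda_j)^lp_j(x)$ for $0\le l<m_j$. By Proposition \ref{residue} and \eqref{twoside},
\begin{equation}\label{upper}
|\alpha_n|\lesssim\sum_jr_j(n)\ \ (d\ge1),\qquad |p_{j,l}[\alpha]_n|\lesssim r_j(n)^{l+1}+H_n,\qquad |p[\alpha]_n|\lesssim G_n^{1/2}+H_n .
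\end{equation}
We also need a bound in the other direction.

\begin{proposition}\label{Gbound}
\[
G_n^{1/2}\lesssim|p[\alpha]_n|+\sum_j\sum_{l<m_j}|p_{j,l}[\alpha]_n|^{(m_j+1)/(l+1)} .
\]
\end{proposition}

\begin{proof}
Let $(A,B)$ be the $(d+1)$-pair of $f_n$, and put
\[
\xi=p[\alpha]_n,\quad s_j=\max_{l<m_j}|p_{j,l}[\alpha]_n|^{1/(l+1)},\quad t_j=\max(s_j,r_j(B))=o(1),\quad Y=\sum_jt_j^{m_j+1}.
\]
Expand in partial fractions:
\[
F=\frac{[Pf_n]_{<d}}{P}=\sum_j\sum_{l<m_j}\frac{a_{j,l}\,z^l}{(1-\lambda_jz)^{l+1}} .
\]
For every polynomial $q$, we have $\sum_lq_l[z^l]F=\sum_{j,l}a_{j,l}\,q^{(l)}(\lambda_j)/l!$. Since $F=f_n+O(z^d)$, the choice $q=p$ gives $f_n-F=\xi z^d+O(z^{d+1})$. The choices $q=p_{j,l}$ give an invertible triangular system, which expresses $a_{j,l}$ linearly in the $p_{j,l'}[\alpha]_n$ with $l'\ge l$. So $|a_{j,l}|\lesssim\min(s_j^{l+1},\eps)$. If $t_j>0$, it follows that
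\begin{equation}\label{AF}
|AF|\lesssim t_j^{m_j}(s_j/t_j+\eps)\quad\text{on }|z-z_j|=t_j .
\end{equation}

Write $AF=Q+\sum_j\Pi_j$, where $Q$ is a polynomial of degree less than $d$ and $\Pi_j$ is the principal part at $z_j$ (which is zero if $t_j=0$). By \eqref{AF} and Cauchy's formula, $\Pi_j=O(t_j^{m_j+1})$ on $|z-z_j|\ge t_0$. Since $B=[AF]_{<d+1}+A(0)\xi z^d$, all coefficients of $B-Q$ are $O(Y+|\xi|)$. In particular, by \eqref{twoside},
\begin{equation}\label{GY}
G_n^{1/2}\lesssim Y+|\xi| .
\end{equation}

Now integrate $AF\,(z-z_j)^{-l-1}$ over the circle in \eqref{AF}. The term $\Pi_j$ contributes nothing, so
\[
|B^{(l)}(z_j)|\lesssim t_j^{m_j-l}(s_j/t_j+\eps)+Y+|\xi|,\qquad 0\le l<m_j .
\]
If $t_j>s_j$, the left side equals $t_j^{m_j-l}$ for some $l$. Multiplying by $t_j^{l+1}$, we find
\[
t_j^{m_j+1}\lesssim t_j^{m_j}s_j+o(1)(Y+|\xi|).
\]
This is trivial if $t_j=s_j$. Summing over $j$ and using Young's inequality gives $Y\lesssim\sum_js_j^{m_j+1}+|\xi|$. Insert this in \eqref{GY}.
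\end{proof}

\section{Necessity}\label{s5}

Let $\calE=\sum_{n\in\bbZ}G_n$. In this section, we prove

\begin{theorem}\label{nec}
For small $\eps$, $\sum_nH_n^2\lesssim\calE$. Hence, by \eqref{upper},
\[
\norm{p[\alpha]}_2^2+\sum_j\norm{p_j[\alpha]}_{2m_j+2}^{2m_j+2}+\norm\alpha_{2M+2}^{2M+2}\lesssim\calE .
\]
\end{theorem}

There is no termwise bound of this kind, since $G_n$ can vanish when $H_n$ does not. We work instead on intervals whose length is a multiple of $1/r_j(n)$. Let $r:\bbZ\to[0,1]$ have finite support, and let $T\ge1$. Call $n$ a \emph{$T$-peak} of $r$ if $r(n)>0$ and $r\le2r(n)$ on
\[
I_n=\{i\in\bbZ:|i-n|\le T/r(n)\}.
\]

\begin{proposition}\label{cover}
Let $s\ge2$ and $h_i\ge0$. If $r(n)^{s-1}\le\sum_{i\in I_n}h_i$ at every $T$-peak, then $\sum_nr(n)^s\le C_sT\sum_ih_i$.
\end{proposition}

\begin{proof}
This is a Vitali argument. Go through the peaks in decreasing order of $r$, and select a peak if its interval misses those already selected. Let $r(n)>0$. If $n$ is not a peak, move to a point of $I_n$ where $r>2r(n)$, and repeat. We arrive at a peak $n'$ with $r(n')\ge r(n)$ and $|n-n'|\le2T/r(n)$. Its interval meets that of a selected peak $n''$ with $r(n'')\ge r(n')$. Thus
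\[
r(n)\le\min\big(r(n''),\,4T/|n-n''|\big).
\]
For fixed $n''$, the $s$th powers of the right side sum over $n$ to at most $C_sTr(n'')^{s-1}$. Now sum over the selected peaks, whose intervals are disjoint.
\end{proof}

Theorem \ref{nec} follows from Proposition \ref{cover}, with $s=2m_j+2$, and the next result.

\begin{proposition}\label{key}
There are $T\ge1$ and $\delta>0$, depending only on $P$, such that for small $\eps$ every $T$-peak $n$ of $r_j$ obeys $\sum_{i\in I_n}G_i\ge\delta\,r_j(n)^{2m_j+1}$.
\end{proposition}

\begin{remark}
The monotone quantity in Step 2 below is a form of the entropy function of Bessonov--Denisov \cite{BD}.
\end{remark}

\begin{proof}
Put $m=m_j$, $t=r_j(n)$, $L=\lfloor T/t\rfloor$ and $\Delta=\Delta_j(t)$, and suppose that $\sum_{I_n}G_i<\delta t^{2m+1}$. For $n-L\le i\le n$, let $(\tilde A_i,\tilde B_i)$ be the $(d+n-i)$-pair of $f_i$, and let $\tilde g_i=\tilde B_i/\tilde A_i$. Note that $\tilde g_n=g_n$. No implicit constant below depends on $T$ or on the parameters $\eta,\tau$.

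\smallskip
\emph{Step 1. Given $T$ and $\eta>0$, if $\delta$ and $\eps$ are small enough, then}
\begin{equation}\label{step1}
\log|\tilde A_i/P|\lesssim r_j(i)/t+\eta\quad\text{on }\Delta .
\end{equation}
The functions $u=\log|\tilde A_i/P|$ and $u_0=\log|A_i/P|$ are nonnegative in $\bbD$ and are the Poisson integrals of their boundary values. Fix $\zeta\in\Delta$, with Poisson kernel $\calP_\zeta\le2/t$. For small $\tau>0$, let $E\subset\partial\bbD$ be the union of the arc $|z-z_j|<\tau t$ and the arcs $|z-z_{j'}|<\tau$, $j'\ne j$.

Off $E$, we have $\calP_\zeta\le C_\tau t^{-2m-1}|P|^2$. Also $-\frac12\log x\le\eta+C_\eta\Psi(x)$ for all $x>0$. Taking $x=|A_i/\tilde A_i|^2$ and using \eqref{window}, we obtain
\begin{equation}\label{offE}
\int_{\partial\bbD\setminus E}\calP_\zeta u\le u_0(\zeta)+\eta+C_{\eta,\tau}\delta .
\end{equation}

On $E$, we use that $\deg\tilde A_i\lesssim T/t$. If $|z|=1\le|v|$ and $0<s<1$, then
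\[
|sz-v|^2=s|z-v|^2+(1-s)(|v|^2-s)\ge s|z-v|^2 .
\]
Applied to the zeros $v$ of $\tilde A_i$, this gives
\[
u(z)\le u(sz)+\tfrac12(\deg\tilde A_i)\log(1/s)+\log|P(sz)/P(z)| .
\]
On the arc around $z_j$, take $s=1-t$. By Harnack's inequality $u(sz)\lesssim u(\zeta)$, so
\[
u(z)\lesssim u(\zeta)+T+\log(t/|z-z_j|).
\]
On the arc around $z_{j'}$, take $s=1/2$. There $u(sz)\lesssim u(\zeta)/t$ and $\calP_\zeta\lesssim t$, so
\[
\calP_\zeta(z)u(z)\lesssim u(\zeta)+T+\log(1/|z-z_{j'}|).
\]
Integration gives $\int_E\calP_\zeta u\lesssim\tau\big(u(\zeta)+T+\log(1/\tau)\big)$. Choose $\tau=\tau(T,\eta)$ so that this integral is at most $\frac12u(\zeta)+\eta$, and then $\delta$ so that $C_{\eta,\tau}\delta\le\eta$. With \eqref{offE}, we get $u(\zeta)\le2u_0(\zeta)+6\eta$. Since $r_j(i)\le2t$, \eqref{d3} applies and gives \eqref{step1}.

\smallskip
\emph{Step 2.} Let
\[
y_i=\av{\log\frac{|\tilde A_i|^2-|\tilde B_i|^2}{|P|^2}} .
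\]
By \eqref{rec}, $|\tilde A_{i-1}|^2-|\tilde B_{i-1}|^2=|\tilde A_i|^2-|\zeta|^2|\tilde B_i|^2$ at each $\zeta\in\bbD$. Hence
\begin{equation}\label{mono}
y_{i-1}-y_i\ge\av{\log(1+t|\tilde g_i|^2)}\ge\frac t2\av{|\tilde g_i|^2}.
\end{equation}

\emph{Step 3. We have $y_n\gtrsim1$.} Fix $\zeta\in\Delta$ and put $h=(g_n-g_n(\zeta))/(1-\overline{g_n(\zeta)}g_n)$. On the circle,
\[
1-|h|^2=\frac{(1-|g_n(\zeta)|^2)\,|P|^2}{|1-\overline{g_n(\zeta)}g_n|^2\,|A_n|^2}.
\]
Take logarithms and integrate against $\calP_\zeta$. For every $\zeta'\in\Delta$, since $\calP_\zeta\gtrsim\calP_{\zeta'}$,
\[
\log\frac{|A_n(\zeta)|^2-|B_n(\zeta)|^2}{|P(\zeta)|^2}=-\int\calP_\zeta\log(1-|h|^2)\gtrsim\int\calP_{\zeta'}|h|^2\ge\tfrac14|g_n(\zeta')-g_n(\zeta)|^2 .
\]
By \eqref{d2} with $r=t$, the right side is bounded below for some $\zeta'$. Now average over $\zeta$.

\smallskip
\emph{Step 4.} By the first three steps, for $n-L\le i\le n$,
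\begin{equation}\label{chain}
1\lesssim y_n\le y_i\lesssim r_j(i)/t+\eta .
\end{equation}
Fix $\eta\le1$, depending only on $P$, so small that this forces $r_j(i)\gtrsim t$. Then $\av{|g_i|^2}\gtrsim1$ by \eqref{d1}. By \eqref{point}, $|\tilde g_i-g_i|^2\lesssim\delta$ on $\Delta$, so $\av{|\tilde g_i|^2}\gtrsim1$ if $\delta$ is small. Summing \eqref{mono} gives $y_{n-L}\gtrsim tL\gtrsim T$. But $y_{n-L}\lesssim1$ by \eqref{chain}, since $r_j(n-L)\le2t$. Choosing $T$ large, and then $\delta$ and $\eps$ small, we have a contradiction.
\end{proof}

\section{Sufficiency}\label{s6}

\begin{theorem}\label{suff}
For small $\eps$,
\[
\calE\lesssim\norm{p[\alpha]}_2^2+\sum_j\norm{p_j[\alpha]}_{2m_j+2}^{2m_j+2}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{Gbound} and \eqref{upper},
\begin{equation}\label{EH}
\calE\lesssim\norm{p[\alpha]}_2^2+\sum_nH_n^2 .
\end{equation}
To bound the last sum, fix $j$, let $m=m_j$, and compare with the weight from which the $j$th singular point has been removed. A superscript $\circ$ marks the objects built from $P^\circ=P/(1-\lambda_jz)^m$. Proposition \ref{Gbound} for $P^\circ$ involves $p_j$ and the polynomials $q=p_j/(x-\lambda_{j'})^{m_{j'}-l}$ with $j'\ne j$ and $l<m_{j'}$. Proposition \ref{residue} for $P$ gives $|q[\alpha]_n|\lesssim r_j(n)+r_{j'}(n)^{l+1}+H_n$. Since $(m_{j'}+1)/(l+1)>1$, we conclude that
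\begin{equation}\label{Gcirc}
G_n^\circ\lesssim|p_j[\alpha]_n|^2+o(1)\,r_j(n)^2+H_n^2 .
\end{equation}

Let $R$ be large, and let $\eps$ be small depending on $R$. Let $n$ be a $1$-peak of $r_j$, $t=r_j(n)$ and $L=\lfloor1/t\rfloor$. By \eqref{d1}, there is $\zeta\in\Delta_j(Rt)$ with $|g_n(\zeta)|\gtrsim R^{-m}$. On the other hand, $|g_n^\circ(\zeta)|\le|B_n^\circ(\zeta)/P^\circ(\zeta)|\lesssim\eps$. The Schur functions $g_{n,d+L}$ and $g^\circ_{n,d-m+L}$ are both $f_n+O(z^L)$, so at $\zeta$ they differ by at most $2|\zeta|^L\le2e^{-R/2}$. Applying \eqref{point} for both weights, we find
\[
R^{-2m}\lesssim(Rt)^{-2m-1}\sum_{I_n}G_i+(Rt)^{-1}\sum_{I_n}G_i^\circ+e^{-R}+\eps^2 .
\]
The last two terms can be absorbed on the left, so
\[
t^{2m+1}\lesssim R^{-1}\sum_{I_n}G_i+R^{2m-1}t^{2m}\sum_{I_n}G_i^\circ .
\]
Insert \eqref{Gcirc}. By Young's inequality,
\[
R^{2m-1}t^{2m}|p_j[\alpha]_i|^2\le R^{-1}t^{2m+2}+C_R|p_j[\alpha]_i|^{2m+2}.
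\]
The interval $I_n$ has at most $3/t$ points, and $r_j\le2t$ there. So the terms $R^{-1}t^{2m+2}$ and those containing $o(1)r_j(i)^2$ can also be absorbed. Finally, $R^{2m-1}t^{2m}\le R^{-1}$ for small $\eps$. Thus
\[
t^{2m+1}\lesssim\sum_{i\in I_n}\Big(R^{-1}(G_i+H_i^2)+C_R|p_j[\alpha]_i|^{2m+2}\Big).
\]
Apply Proposition \ref{cover} with $T=1$, and sum over $j$:
\[
\sum_nH_n^2\lesssim R^{-1}\Big(\calE+\sum_nH_n^2\Big)+C_R\sum_j\norm{p_j[\alpha]}_{2m_j+2}^{2m_j+2}.
\]
All sums are finite. For a fixed large $R$, this and \eqref{EH} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
By Theorem \ref{sumrule}, \eqref{ent} is equivalent to $\sum_{n\ge0}G_n<\infty$. We may assume that $\alpha_n\to0$. Indeed, this follows from (N3), and it follows from \eqref{ent} by Rakhmanov's theorem that $w>0$ a.e.\ implies $\alpha_n\to0$ \cite[Chapter 9]{OPUC}. Choose $n_0$ with $|\alpha_n|\le\eps$ for $n\ge n_0$, and apply Theorems \ref{nec} and \ref{suff} to the sequence equal to $\alpha$ on $[n_0,N]$ and zero elsewhere. Every summand in those theorems is $O(1)$, depends only on $d+1$ consecutive coefficients, and vanishes when they do. So each sum differs by $O(1)$, uniformly in $N$, from the corresponding sum for $\alpha$ over $n_0\le n\le N$. Let $N\to\infty$.
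\end{proof}

\section{The Admissible Cases}\label{s7}

In this section, we prove the first half of Theorem \ref{TB} by estimating
\[
\calN(\alpha)=p[\alpha]-p(S)\alpha .
\]
The use of Gagliardo--Nirenberg inequalities for such terms goes back to \cite{SZ,BSZ}. Counting differences through the vanishing of a symbol is the method of Yan \cite{Y1}.

By \eqref{schur}, the sequence $\mathbf f=(f_n)$ solves $(1-zS)\mathbf f=\alpha-z\bar\alpha\,\mathbf f\,S\mathbf f$. Iterating, we write $\mathbf f$ as a formal power series $\sum_\calT\mathbf f_\calT$, summed over plane binary trees. The one-vertex tree gives $(1-zS)^{-1}\alpha$, and a tree whose root carries the subtrees $\calT',\calT''$ gives
\[
\mathbf f_\calT=-\tfrac z2(1-zS)^{-1}\big[\bar\alpha\,(\mathbf f_{\calT'}S\mathbf f_{\calT''}+\mathbf f_{\calT''}S\mathbf f_{\calT'})\big].
\]
So a tree with $\nu$ internal vertices contributes to $p[\alpha]$ a translation invariant multilinear expression, with one $\alpha$ at each of its $\nu+1$ leaves and one $\bar\alpha$ at each internal vertex. This expression is determined by its \emph{symbol} $\sigma_\calT(y)$. The symbol is the Laurent polynomial obtained by replacing the copy of $\alpha$ at the vertex $v$ by $(y_v^n)_n$, where $|y_v|=1$, and evaluating at $n=0$.

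Put $x_v=y_v$ at a leaf, and $x_v=x_{v'}x_{v''}/y_v$ at a vertex with children $v',v''$. Each vertex produces a factor $(1-zx_v)^{-1}$, and each internal vertex a further factor $-z(x_{v'}+x_{v''})/2$. Since $\sum_l([x^l]p)[z^l]F=\frac1{2\pi i}\oint_{|x|=2}p(x)F(1/x)\frac{dx}x$ for $F$ analytic in $\bbD$,
\begin{equation}\label{symbol}
\sigma_\calT(y)=\prod_{v\text{ internal}}\Big(-\frac{x_{v'}+x_{v''}}2\Big)\cdot\frac1{2\pi i}\oint_{|x|=2}\frac{x^\nu p(x)\,dx}{\prod_v(x-x_v)} .
\end{equation}
This vanishes for $\nu>d$, and $\calN$ is the sum of the terms with $1\le\nu\le d$. The cubic term $\calN_3$ has symbol
\begin{equation}\label{cubic}
\sigma(y_1,y_2,y_3)=-\frac{y_1+y_2}2\cdot\frac1{2\pi i}\oint_{|x|=2}\frac{x\,p(x)\,dx}{(x-y_1)(x-y_2)(x-y_1y_2/y_3)} .
\end{equation}

Let $\omega(a)=1/(m(a)+1)$ for $a\in\Lambda$. Give each vertex a \emph{label} $a_v\in\Lambda$, and expand $\sigma_\calT$ in a Taylor series at $y=(a_v)$. We say that the monomial $\prod_v(y_v-a_v)^{l_v}$ has \emph{length} $\sum_v(l_v+1)$ and \emph{index} $\sum_v(l_v+1)\omega(a_v)$. Length at least $M+1$ implies index at least $1$.

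\begin{proposition}\label{index}
If the weight is admissible and $\nu\ge1$, then for every labeling, all monomials in this expansion have index at least $1$.
\end{proposition}

\begin{proof}
Every length is at least $2\nu+1\ge3$, which settles (a).

In case (b), only the constant term $\sigma(a,b,c)$ of \eqref{cubic} can have length less than $4$. Its index is less than $1$ only if the orders of $a,b,c$ are at least $2$ and not all $2$. We claim that then $\sigma(a,b,c)=0$. This is clear if $a=-b$. Otherwise $ab/c\in\Lambda$, and $(x-a)(x-b)(x-ab/c)$ divides $p$. Indeed, a repeated root must be $a$ or $b$, and a triple root forces $a=b=c$, which then has order at least $3$. So the integral in \eqref{cubic} vanishes.

In cases (c) and (d), $\Lambda$ is closed under $(a,b,c)\mapsto ab/c$, so the value $x_v^0$ of $x_v$ at $y=(a_v)$ lies in $\Lambda$. Split the integral in \eqref{symbol} into integrals over small circles around the points $\lambda\in\Lambda$. Each piece is analytic near $y=(a_v)$, and we treat the pieces separately. Fix $\lambda$, and let $m=m(\lambda)$ and $V=\{v:x_v^0=\lambda\}$. The piece vanishes if $V$ is empty, so assume it is not. Let $s$ be the number of vertices outside $V$. For $v\in V$, expand
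\[
\frac1{x-x_v}=\sum_{e\ge0}\frac{(x_v-\lambda)^e}{(x-\lambda)^{e+1}} .
\]
Since $p$ vanishes to order $m$ at $\lambda$, only terms of total degree at least $m+1-|V|$ in the $x_v-\lambda$, $v\in V$, survive. Hence all monomials have length at least $m+1+s$.

Suppose first that $V$ contains every vertex other than the root. Then all labels in $V$ equal $\lambda$, and the $x_v$ with $v\in V$ depend only on the $y_v$ with $v\in V$. So $\sum_{v\in V}(l_v+1)\ge m+1$, and the index is at least $1$.

From now on some non-root vertex $u$ lies outside $V$, so the length is at least $m+2$. We are done if $m\ge M-1$. Assume $m\le M-2$. Then $-\lambda$ is the only point of order $M$, and $m=M-2$ in case (c).

Suppose $s=1$ and $x_u^0\ne-\lambda$, which can happen only in case (c). Each label is $\lambda$, $x_u^0$ or $\lambda^2/x_u^0$. None of these is $-\lambda$, so the index is at least $(m+2)/M=1$.

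Otherwise, either $s\ge2$, or $s=1$ and $x_u^0=-\lambda$. In the latter case, the factor $x_{v'}+x_{v''}$ at the parent of $u$ vanishes at $y=(a_v)$. Either way, the length is at least $m+3$, which settles (c). In case (d), some label equals $\lambda$, since $V$ is not empty. So the index is at least
\[
\frac1{m+1}+\frac{m+2}{M+1},
\]
which is at least $1$ for $(M,m)=(4,1),(5,1),(5,2)$.
\end{proof}

We use the discrete Gagliardo--Nirenberg inequality: for finitely supported $\beta$ on $\bbZ$, $|a|=1$ and $0\le l\le m$,
\begin{equation}\label{GN}
\norm{(S-a)^l\beta}_{(2m+2)/(l+1)}\le C_m\norm\beta_{2m+2}^{1-l/m}\,\norm{(S-a)^m\beta}_2^{l/m}.
\end{equation}
Multiplying $\beta_n$ by $a^{-n}$ reduces this to $a=1$. There the norms $b_l$ on the left obey $b_l^2\le C_mb_{l-1}b_{l+1}$ for $0<l<m$ \cite[Theorem 2.5 and Remark 1]{BSZ}, and iteration gives \eqref{GN}.

\begin{proof}[Proof of Theorem \ref{TB} for admissible weights]
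By Theorem \ref{TA}, we must show that (L1--3) and (N1--3) are equivalent. Both include $\alpha\in\ell^{2M+2}$, which we assume. In each of (a)--(d), $M+1\le3(m_j+1)$ for all $j$. Therefore
\[
p_j[\alpha]-p_j(S)\alpha\in\ell^{(2M+2)/3}\subset\ell^{2m_j+2},
\]
and (L2) is equivalent to (N2). We assume these too.

Let $\tilde\alpha$ equal $\alpha$ on $[n_0,N]$ and vanish on the rest of $\bbZ$, where $|\alpha_n|\le\eps$ for $n\ge n_0$. Put $X=\norm{p(S)\tilde\alpha}_2$. Choose polynomials $R_j$ with $\sum_jR_jp_j=1$, and let $\beta_{\lambda_j}=R_j(S)p_j(S)\tilde\alpha$. Then $\tilde\alpha=\sum_{a\in\Lambda}\beta_a$ and $\norm{(S-a)^{m(a)}\beta_a}_2\lesssim X$. Also $\norm{\beta_a}_{2m(a)+2}$ is bounded uniformly in $N$.

Insert $\tilde\alpha=\sum_a\beta_a$ at each vertex of each tree. After multiplication by a power of $\prod_vy_v$, the symbol is a polynomial, and its finite Taylor expansion still has only monomials of index at least $1$. Up to shifts and unimodular constants, a factor $y_v-a_v$ applies $S-a_v$ to the sequence at $v$. So $|\calN(\tilde\alpha)|$ is bounded by a constant times a finite sum of products
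\[
\prod_v\big|S^{e_v}(S-a_v)^{l_v}\beta_{a_v}\big|,\qquad\sum_v(l_v+1)\omega(a_v)\ge1,
\]
with fixed integers $e_v$. Each product has at least three factors, all of them $O(\eps)$.

If some $l_v\ge m(a_v)$, the product has $\ell^2$ norm $O(\eps^2X)$. Otherwise, write the factor at $v$ as $h_v^{(l_v+1)\omega(a_v)}$ with $0\le h_v\le1$. The product is at most $\max_vh_v$. By \eqref{GN}, with $l=l_v<m=m(a_v)$,
\[
\norm{h_v}_2\le CX^{\frac{l(m+1)}{m(l+1)}},
\]
where $C$ is independent of $N$ and the exponent is less than $1$. For small $\eps$, it follows that $\norm{\calN(\tilde\alpha)}_2\le\frac12X+C'$ with $C'$ independent of $N$. Thus $X$ is bounded in $N$ if and only if $\norm{p[\tilde\alpha]}_2$ is. This says that (L1) is equivalent to (N1).
\end{proof}

\section{The Remaining Cases}\label{s8}

Here the cubic term alone decides the matter. We regard $\calN_3$ as a form in three sequences, linear and symmetric in the first two and antilinear in the third, with symbol \eqref{cubic}. For $a\in\Lambda$, let $X_a$ be the Banach space of one-sided sequences $\beta\in\ell^{2m(a)+2}$ with $(S-a)^{m(a)}\beta\in\ell^2$. Every element of $\sum_aX_a$ obeys (L1--3).

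\begin{proposition}\label{test}
Suppose that \textup{(L1--3)} imply \eqref{ent}. Let $a_1,a_2,a_3\in\Lambda$ and $i\in\{1,2,3\}$. Fix $y_{i'}=a_{i'}$ for $i'\ne i$, and suppose that $\sigma$, as a function of $y_i$, vanishes at $a_i$ to exact order $l\ge0$. Then
\[
\omega(a_1)+\omega(a_2)+\omega(a_3)+l\,\omega(a_i)\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\beta_v\in X_{a_v}$ for $v=1,2,3$. By Theorem \ref{TA}, $\calN(\sum_v\kappa_v\beta_v)\in\ell^2$ for all small complex $\kappa_v$. This is a polynomial in the $\kappa_v,\bar\kappa_v$, so each of its coefficients lies in $\ell^2$. The coefficient of $\kappa_1\kappa_2\bar\kappa_3$ is $2\calN_3(\beta_1,\beta_2,\beta_3)$. By the closed graph and uniform boundedness theorems, $\calN_3:X_{a_1}\times X_{a_2}\times X_{a_3}\to\ell^2$ is bounded.

Take a real nonzero $\chi\in C_c^\infty(1,2)$, a small $t>0$, and $y_v\in\partial\bbD$ with $|y_v-a_v|\le t^{\omega(a_v)}$. The sequences $\beta_v(n)=t^{\omega(a_v)}\chi(t^2n)y_v^n$ are bounded in $X_{a_v}$, because $|\beta_v|^{m(a_v)+1}$ and $(S-a_v)^{m(a_v)}\beta_v$ are $O(t)$ and live on $O(t^{-2})$ sites. With $\Omega=\sum_v\omega(a_v)$,
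\[
\calN_3(\beta_1,\beta_2,\beta_3)_n=t^\Omega(y_1y_2/y_3)^n\big(\sigma(y)\chi(t^2n)^3+O(t^2)\big),
\]
again on $O(t^{-2})$ sites. Hence $t^\Omega|\sigma(y)|\le Ct$. Choose $|y_i-a_i|=t^{\omega(a_i)}$ and $y_{i'}=a_{i'}$ for $i'\ne i$, and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB} for inadmissible weights]
We suppose that (L1--3) imply \eqref{ent} and show that the weight is admissible. Let $a,b,c\in\Lambda$ with $m(a)\ge2$ and $b\ne-a$. By \eqref{cubic},
\begin{equation}\label{onevar}
\sigma(a,b,y)=-\frac{a+b}2\,\frac{x\,p(x)}{(x-a)(x-b)}\bigg|_{x=ab/y}.
\end{equation}
This is nonzero at $y=c$ if $ab/c\notin\Lambda$. If $b\ne a$, it vanishes to exact order $m(b)-1$ at $y=a$. So Proposition \ref{test} gives
\begin{align}
\omega(a)+\omega(b)+\omega(c)&\ge1\quad\text{if }ab/c\notin\Lambda,\label{T0}\\
\omega(b)+(m(b)+1)\,\omega(a)&\ge1\quad\text{if }b\ne\pm a.\label{T1}
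\end{align}
Next suppose that $-a\in\Lambda$ and $m(-a)\le m(a)-2$. With $Q(x)=xp(x)/(x-a)$,
\[
\sigma(y,a,-a)=-\frac{y+a}2\,\frac{Q(y)-Q(-y)}{2y}
\]
vanishes to exact order $m(-a)$ at $y=a$. Hence
\begin{equation}\label{T2}
\omega(-a)+(m(-a)+2)\,\omega(a)\ge1 .
\end{equation}

If $M\le2$, there is nothing to prove. If $M=3$, then \eqref{T0} is condition (b). Let $M\ge4$, and let $a$ have order $M$. Then \eqref{T1} reads $M\le m(b)+1+1/m(b)$, so
\begin{equation}\label{near}
m(b)\ge M-1\quad\text{for all }b\in\Lambda\setminus\{-a\}.
\end{equation}
Similarly, \eqref{T2} reads $M\le m(-a)+2+2/m(-a)$. So if $-a\in\Lambda$, then either $m(-a)\ge M-2$ or $(M,m(-a))$ is one of the pairs in (d). If $\Lambda\subset\{a,-a\}$, we therefore have (c) or (d).

Suppose that $\Lambda$ has another point. Admissibility and the vanishing orders above are invariant under rotation, so we may take $a=1$. For $b,c\in\Lambda$ with $b\ne-1$, \eqref{near} gives
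\[
\omega(1)+\omega(b)+\omega(c)\le\tfrac15+\tfrac14+\tfrac12<1,
\]
so $b/c\in\Lambda$ by \eqref{T0}. In particular $\Lambda$ is closed under inversion. Then $b/c=(c/b)^{-1}\in\Lambda$ also when $b=-1\ne c$. Thus $\Lambda$ is a group, namely the $k$th roots of unity.

If $-1\in\Lambda$, choose $b\in\Lambda\setminus\{\pm1\}$. By \eqref{onevar}, $\sigma(-1/b,b,y)$ vanishes to exact order $m(-1)$ at $y=1$. Proposition \ref{test} and \eqref{near} give
\[
\frac2M+\frac{m(-1)+1}{M+1}\ge1,
\]
that is, $m(-1)\ge M-2-2/M$. Hence all orders lie between $M-2$ and $M$. By \eqref{near}, which holds for every point $a$ of order $M$, points of orders $M$ and $M-2$ are antipodal. This is (c).
\end{proof}

\begin{remark}
Yan's example \cite{Y2} is a violation of \eqref{T0}. The obstructions \eqref{T1} and \eqref{T2} are of a different kind, since they create no new frequency. For instance, \eqref{T2} disproves the conjecture for $(\theta_1,\theta_2)=(0,\pi)$ and $(m_1,m_2)=(6,1)$.
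\end{remark}

For Theorem \ref{TC}, we use the same resonance as in \eqref{T0}, but cancel it against the linear term.

\begin{proof}[Proof of Theorem \ref{TC}]
Note that $c\ne a,b$, since $ab/c\notin\Lambda$. For $u$ in the set $\Lambda_0=\{a,b,c\}$ and $n\ge3$, put
\[
\beta_u(n)=\kappa_u\,u^nn^{-1/6}\times\begin{cases}(\log n)^2,&m(u)\ge3,\\(\log n)^{-1},&m(u)=2,\end{cases}
\]
where the complex constants $\kappa_u$ will be chosen later. Then $\beta_u\in X_u$. Let $\beta=\sum_u\beta_u$, and write $\equiv$ for equality modulo $\ell^2$. Since $\beta_u(n+1)=u\beta_u(n)(1+O(1/n))$,
\begin{equation}\label{frozen}
\calN_3(\beta_{u_1},\beta_{u_2},\beta_{u_3})\equiv\sigma(u_1,u_2,u_3)\,\beta_{u_1}\beta_{u_2}\bar\beta_{u_3}.
\end{equation}
If $u_1u_2/u_3\in\Lambda$, the right side is in $\ell^2$. Indeed, either all three orders are $2$ and H\"older's inequality applies, or $\sigma(u_1,u_2,u_3)=0$ as in case (b) of Proposition \ref{index}. Define
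\[
\gamma=-\sum_{\substack{u_1,u_2,u_3\in\Lambda_0\\u_1u_2/u_3\notin\Lambda}}\frac{\sigma(u_1,u_2,u_3)}{p(u_1u_2/u_3)}\,\beta_{u_1}\beta_{u_2}\bar\beta_{u_3}=O(n^{-1/2}\log^6n).
\]
Let $\alpha_n=\beta(n)+\gamma(n)$ for all large $n$, and $\alpha_n=0$ otherwise, so that $|\alpha_n|<1$. Then
\[
p(S)\alpha\equiv p(S)\gamma\equiv-\calN_3(\beta,\beta,\beta),\qquad\calN(\alpha)-\calN_3(\beta,\beta,\beta)=O(n^{-5/6}\log^{10}n).
\]
So (N1) holds. The sequences $p_j[\alpha]-p_j(S)\beta$ and $\alpha-\beta$ are $O(n^{-1/2}\log^6n)$ and hence in $\ell^4$, so (N2) and (N3) hold too. By Theorem \ref{TA}, \eqref{ent} holds for every choice of the $\kappa_u$.

Suppose that (L1) also held for every choice. Then $\calN_3(\beta,\beta,\beta)$ would lie in $\ell^2$ for all $\kappa_u$, and so would its coefficient of $\kappa_a\kappa_b\bar\kappa_c$. Only the triples $(a,b,c)$ and $(b,a,c)$ contribute to this coefficient, and they contribute equally. By \eqref{frozen}, it agrees modulo $\ell^2$ with a sequence of modulus at least $|\sigma(a,b,c)|\,n^{-1/2}$. Since $\sigma(a,b,c)\ne0$ by \eqref{onevar}, this is a contradiction.
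\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} R.~Bessonov and S.~Denisov, \emph{Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials}, J. Funct. Anal. \textbf{280} (2021), 109002.

\bibitem{BSZ} J.~Breuer, B.~Simon and O.~Zeitouni, \emph{Large deviations and the Lukic conjecture}, Duke Math. J. \textbf{167} (2018), 2857--2902.

\bibitem{BGL} C.~I. Byrnes, T.~T. Georgiou and A.~Lindquist, \emph{A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint}, IEEE Trans. Automat. Control \textbf{46} (2001), 822--839.

\bibitem{BGLM} C.~I. Byrnes, T.~T. Georgiou, A.~Lindquist and A.~Megretski, \emph{Generalized interpolation in $H^\infty$ with a complexity constraint}, Trans. Amer. Math. Soc. \textbf{358} (2006), 965--987.

\bibitem{DK} S.~Denisov and S.~Kupin, \emph{Asymptotics of the orthogonal polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory \textbf{139} (2006), 8--28.

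\bibitem{Du} Z.~Du, \emph{Sum rules and Simon spectral gem problem on higher order Szeg\H{o} theorems}, arXiv:2312.01323.

\bibitem{GZ} L.~Golinskii and A.~Zlato\v{s}, \emph{Coefficients of orthogonal polynomials on the unit circle and higher-order Szeg\H{o} theorems}, Constr. Approx. \textbf{26} (2007), 361--382.

\bibitem{L1} M.~Lukic, \emph{On a conjecture for higher-order Szeg\H{o} theorems}, Constr. Approx. \textbf{38} (2013), 161--169.

\bibitem{L2} M.~Lukic, \emph{On higher-order Szeg\H{o} theorems with a single critical point of arbitrary order}, Constr. Approx. \textbf{44} (2016), 283--296.

\bibitem{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg and P.~Yuditskii, \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), 155--186.

\bibitem{P1} D.~Piao, \emph{A complete proof of the Simon--Lukic conjecture for higher-order Szeg\H{o} theorems}, arXiv:2601.12332.

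\bibitem{P2} D.~Piao, \emph{Necessary conditions for single-critical-point higher-order Szeg\H{o} sum rules in OPUC}, arXiv:2605.06722.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, American Mathematical Society, Providence, RI, 2005.

\bibitem{SZ} B.~Simon and A.~Zlato\v{s}, \emph{Higher-order Szeg\H{o} theorems with two singular points}, J. Approx. Theory \textbf{134} (2005), 114--129.

\bibitem{Y1} J.~Yan, \emph{An algebra model for the higher-order sum rules}, Constr. Approx. \textbf{48} (2018), 453--471.

\bibitem{Y2} J.~Yan, \emph{A mixed-resonance counterexample to the Lukic conjecture}, arXiv:2607.26419.

\end{thebibliography}

\end{document}
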